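\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Sym{\mathfrak S}
\newcommand\Alt{\mathfrak A}
\newcommand\HH{\mathcal H}
\newcommand\RR{\mathcal R}
\newcommand\DD{\mathcal D}
\newcommand\KK{\mathcal K}
\newcommand\PP{\mathcal P}
\newcommand\NH{\mathrm{NH}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\nor{nor}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
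\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\title[Self-extensions in characteristic two]
{Self-extensions of simple modules for symmetric groups in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C30, 20C08, 20G43}
\keywords{Symmetric groups, Hecke algebras, self-extensions, RoCK blocks}

\begin{document}

\begin{abstract}
This paper determines how large the self-extensions of the simple modules of
the symmetric groups can be in characteristic two, which is the case excluded
from the Kleshchev--Martin conjecture. We first prove that
$\dim\Ext^1(D^\lambda,D^\lambda)$ is at most twice the number of parts
of~$\lambda$. We then compute this dimension exactly, as a number of normal
nodes, whenever the parts of~$\lambda$ alternate in parity. This covers every
simple module in a RoCK block. Both results hold for the Iwahori--Hecke
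algebras of type~$A$ at $q=-1$ in any characteristic. As a consequence, the
largest dimension of a space of self-extensions has order~$\sqrt n$ for both
the symmetric and the alternating group of degree~$n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kleshchev and Martin conjectured in the late 1980s that $\Ext^1(D,D)=0$ for
every simple module~$D$ of the symmetric group~$\Sym_n$ over a field of
characteristic $p\ne2$. Kleshchev and Sheth~\cite{KS} proved this for
partitions with fewer than~$p$ parts. Geranios, Kleshchev and
Morotti~\cite{GKM} obtained many more cases, including the RoCK blocks. Very
recently, Boehmler and Marczinzik~\cite{BM} posted a proof of the whole
conjecture. Brundan, Savage and Webster~\cite{BSW} have extended their argument
to a class of cyclotomic KLR algebras that contains all Iwahori--Hecke algebras
of type~$A$ with quantum characteristic $e\ge3$.

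This leaves the case $e=2$, where even the trivial module of~$\Sym_2$ has a
self-extension. In characteristic two there is an obvious source of such
extensions: one can tensor~$D$ with the regular representation
of~$\Sym_n/\Alt_n$, where $\Alt_n$ is the alternating group. This accounts for
at most one dimension of $\Ext^1(D,D)$, so one might hope that the conjecture
survives as a bound independent of~$n$. Extensions between simple modules have
been computed for small~$n$, see for example~\cite{Craven}, but to our knowledge
it was not known whether such a bound exists.

Our first main result says that it does not, and gives the true rate of growth.
For a finite group~$G$ let $s(G)$ be the maximum of $\dim\Ext^1_{KG}(D,D)$,
where $K$ is algebraically closed of characteristic two and $D$ runs over the
simple $KG$-modules.

\begin{MainTheorem}\label{Thm:Growth}
Suppose that $n\ge2$. Then
\[
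 \sqrt{2n/3}-3<s(\Sym_n)<2\sqrt{2n}
 \qquad\text{and}\qquad
 \sqrt{2n/3}-4<s(\Alt_n)<4\sqrt{2n}.
\]
\end{MainTheorem}

We deduce Theorem~\ref{Thm:Growth} from two results about individual modules.
To state them, fix an algebraically closed field~$K$ of any characteristic
$p\ge0$ and let $\HH_n$ be the Iwahori--Hecke algebra of~$\Sym_n$ over~$K$ with
parameter~$-1$. Thus $\HH_n=K\Sym_n$ when $p=2$. The simple
$\HH_n$-modules~$D^\lambda$ are indexed by the $2$-regular partitions of~$n$.
Write $\ell(\lambda)$ for the number of parts of~$\lambda$ and set
\[
 x(\lambda)=\dim\Ext^1_{\HH_n}(D^\lambda,D^\lambda).
\]

\begin{MainTheorem}\label{Thm:Bound}
Suppose that $\lambda$ is a $2$-regular partition. Then
$x(\lambda)\le2\ell(\lambda)$.
\end{MainTheorem}

In particular, the bound does not involve the sizes of the parts. A sharper
version is given in Theorem~\ref{T:SharperBound}.

The proof of Theorem~\ref{Thm:Bound} compares a self-extension with its image
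under a maximal divided power of $i$-restriction. This reduction comes
from~\cite{GKM}, and the idea of measuring what it loses by symmetric polynomials
in the Jucys--Murphy elements is central to~\cite{BM,BSW}. When $e=2$ something
really is lost, and there can be as many as~$n$ steps in the reduction. Our
contribution is to show that the addable node below the last row of~$\lambda$
usually causes no loss, and that the remaining losses telescope.

Our third main result is an exact formula. Let $\rho_m=(m,m-1,\dots,1)$, for
$m\ge0$. The parts of a partition~$\lambda$ alternate in parity if and only if
$\lambda=\rho_m+2\mu$ for some~$m$ and some partition~$\mu$ with at most $m+1$
parts. In this case $\lambda$ has $2$-core~$\rho_m$ and $2$-weight~$|\mu|$.
Every block of~$\HH_n$ contains partitions of this form, and in a RoCK block
they label all of the simple modules. Let $\nor_p(\mu)$ be the number of normal
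nodes of~$\mu$ when residues are taken modulo~$p$; see
Section~\ref{S:Partitions}.

\begin{MainTheorem}\label{Thm:Formula}
Suppose that $m\ge0$ and that $\mu$ is a partition with at most $m+1$ parts.
Then $x(\rho_m+2\mu)=\nor_p(\mu)$.
\end{MainTheorem}

Note that the residues here are taken modulo the characteristic of~$K$, not
modulo the quantum characteristic. Choosing $p=2$, $m=k-1$ and $\mu=\rho_k$
gives a concrete family of examples.

\begin{Corollary}\label{C:Pentagonal}
Suppose that $p=2$ and let $\lambda=(3k-1,3k-4,\dots,5,2)$, a partition of
$n=k(3k+1)/2$. Then $\Ext^1_{K\Sym_n}(D^\lambda,D^\lambda)$ has dimension~$k$.
\end{Corollary}

Hence the factor~$2$ in Theorem~\ref{Thm:Bound} cannot be replaced by anything
smaller than~$1$.

To prove Theorem~\ref{Thm:Formula} we move to a RoCK block and apply Evseev and
Kleshchev's description of these blocks as Turner doubles~\cite{EK:Doubles,EK}.
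RoCK blocks in odd characteristic were treated in this way in~\cite{GKM}. We
show that for $e=2$ the self-extensions are the endomorphisms of the derivative
of a simple polynomial functor, which are counted by Kleshchev's branching rule
for the general linear groups.

We do not obtain a formula for $x(\lambda)$ for arbitrary~$\lambda$, or a
classification of all~$\lambda$ with $x(\lambda)=0$. Nor do we determine the
best constants in Theorems~\ref{Thm:Growth} and~\ref{Thm:Bound}.

The paper is arranged as follows. Section~\ref{Chap:Hecke} fixes notation and
states the branching rules that we use. Section~\ref{Chap:Bound} studies the
effect of $i$-restriction on self-extensions and proves
Theorem~\ref{Thm:Bound}. In Section~\ref{Chap:RoCK} we compute the
self-extensions for the Turner double and deduce Theorem~\ref{Thm:Formula}.
These results are combined in Section~\ref{Chap:Growth} to prove
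Theorem~\ref{Thm:Growth}.

\section{Hecke algebras and branching rules}\label{Chap:Hecke}

This section collects the facts about~$\HH_n$ on which the later arguments
depend. None of them is new. All $\HH_n$-modules are finite dimensional.

\subsection{Partitions and normal nodes}\label{S:Partitions}
We identify a partition~$\lambda$ with its set of \textbf{nodes} $(r,c)$, where
$1\le c\le\lambda_r$. The conjugate partition is~$\lambda'$ and the dominance
order is~$\trianglerighteq$. A partition is \textbf{$2$-regular} if its
non-zero parts are distinct.

Fix $d\in\{0,2,3,\dots\}$. The \textbf{residue} of $(r,c)$ is
$c-r\in\Z/d\Z$, and a node of residue~$i$ is an \textbf{$i$-node}. Reading from
the top row downwards, write $+$ for each addable $i$-node of~$\lambda$ and $-$
for each removable $i$-node. The resulting word is the
\textbf{$i$-signature} of~$\lambda$. Now repeatedly cancel adjacent pairs~$+-$.
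The removable nodes that survive are \textbf{normal} and the addable nodes that
survive are \textbf{conormal}. Let $\nor_d(\lambda)$ be the total number of
normal nodes, summed over all residues. If $d=0$ then every removable node is
normal.

Except in the expression $\nor_p(\mu)$, residues are always taken modulo~$2$.

\subsection{Specht modules and simple modules}
The algebra $\HH_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid
relations and $(T_r+1)^2=0$. We use the conventions of Dipper and
James~\cite{DJ} for the Specht modules~$S^\lambda$. If $\lambda$ is $2$-regular
then $D^\lambda$ is the simple head of~$S^\lambda$ and, for any~$\lambda$,
\begin{equation}\label{E:Triangular}
 [S^\lambda:D^\sigma]\ne0\quad\text{only if}\quad
 \sigma\trianglerighteq\lambda.
\end{equation}

Restriction and induction split as $E_0\oplus E_1$ and $F_0\oplus F_1$,
respectively. The functors $E_i$ and~$F_i$ are exact and biadjoint, as are their
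divided powers $E_i^{(a)}$ and~$F_i^{(a)}$. In the Grothendieck group,
$E_i^{(a)}S^\lambda$ is the sum of the Specht modules obtained by deleting~$a$
removable $i$-nodes from~$\lambda$. The corresponding statement holds for
$F_i^{(a)}S^\lambda$ and addable $i$-nodes.

The nilpotent part of the last Jucys--Murphy element defines natural
endomorphisms of~$E_i$ and of~$F_i$, both of which we denote by~$y$. They
correspond to each other under the adjunction
$\Hom(F_iM,N)\cong\Hom(M,E_iN)$.

\begin{Theorem}[{see \cite[Chapter~11]{Kleshchev:book}, \cite{Brundan} and
\cite[Proposition~5.20]{CR}}]\label{T:Branching}
Suppose that $\lambda$ is $2$-regular, with $\varepsilon$ normal $i$-nodes and
$\varphi$ conormal $i$-nodes.
\begin{enumerate}
\item[(a)] Removing all normal $i$-nodes from~$\lambda$ gives a $2$-regular
partition~$\lambda^-$, and adding all conormal $i$-nodes gives a $2$-regular
partition~$\lambda^+$. Moreover,
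\[
 E_i^{(\varepsilon)}D^\lambda\cong D^{\lambda^-},\qquad
 E_iD^{\lambda^-}=0\qquad\text{and}\qquad
 F_i^{(\varphi)}D^\lambda\cong D^{\lambda^+}.
\]
\item[(b)] If $\varphi>0$ then the head and socle of $F_iD^\lambda$ are simple
and isomorphic, and $\End(F_iD^\lambda)=K[y]/(y^\varphi)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{C:Socle}
Suppose that $\varphi>0$. Then $y^{\varphi-1}F_iD^\lambda$ is the socle
of~$F_iD^\lambda$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:Branching}(b) there is an endomorphism~$\theta$
of~$F_iD^\lambda$ whose image is the socle. As $y$ is nilpotent and the socle is
simple, $y\theta=0$. So $\theta$ is a non-zero multiple of~$y^{\varphi-1}$.
\end{proof}

\subsection{The nil-Hecke action}
By Brundan and Kleshchev~\cite{BK:KLR} and Rouquier~\cite{Rouquier}, $\HH_n$ is
a quotient of the KLR algebra~$\RR_n$ of type~$A_1^{(1)}$. If $M$ is an
$\HH_n$-module then $E_i^aM$ is its restriction to the non-unital subalgebra
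$\RR_{n-a}\otimes\NH_a$ of~$\RR_n$. Here $\NH_a$ is the nil-Hecke algebra on the
last~$a$ strings, all of which have residue~$i$.

The algebra $\NH_a$ contains the polynomial ring
$P_a=K[y_{n-a+1},\dots,y_n]$. These variables act nilpotently on~$E_i^aM$ and,
up to a non-zero scalar, $y_{n-a+1}$ is the endomorphism~$y$ of
$E_i(E_i^{a-1}M)$. Let $\Lambda_a=K[e_1,\dots,e_a]$ be the subring of symmetric
polynomials, where $e_d$ is the $d$th elementary symmetric polynomial. Then
$\NH_a=\End_{\Lambda_a}(P_a)$. Consequently, $\Lambda_a$ acts naturally
on~$E_i^{(a)}M$ and
\begin{equation}\label{E:NilHecke}
 E_i^aM\cong E_i^{(a)}M\otimes_{\Lambda_a}P_a
\end{equation}
as $\RR_{n-a}\otimes\NH_a$-modules. Set $L(i^a)=P_a/(e_1,\dots,e_a)$.

\begin{Lemma}[{Khovanov and Lauda~\cite[Lemma~3.7]{KL}}]\label{L:MultiplicityOne}
Suppose that $D_0$ is a simple $\HH_{n-a}$-module with $E_iD_0=0$. Then the
induced $\RR_n$-module $\Ind\bigl(D_0\boxtimes L(i^a)\bigr)$ has a simple head,
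which occurs exactly once as a composition factor.
\end{Lemma}

\section{An upper bound for self-extensions}\label{Chap:Bound}

In this section we bound the number of self-extensions that split when all of
the normal $i$-nodes are removed from a partition. Adding up these bounds will
prove Theorem~\ref{Thm:Bound}.

\subsection{Extensions that split on restriction}
Fix a $2$-regular partition~$\lambda$ and a residue~$i$ such that $\lambda$ has
$a>0$ normal $i$-nodes. Set $D=D^\lambda$ and $D_0=D^{\lambda^-}$. The exact
functor $E_i^{(a)}$ induces a linear map
\[
 \Ext^1_{\HH_n}(D,D)\longrightarrow\Ext^1_{\HH_{n-a}}(D_0,D_0).
\]
Let $\KK$ be its kernel, so that
\begin{equation}\label{E:Step}
 x(\lambda)\le x(\lambda^-)+\dim\KK.
\end{equation}

Given an extension $0\to D\to M\to D\to0$, let $\iota$ be the composite
$M\to D\to M$. Then $\iota^2=0$. We also write $\iota$ for the induced
endomorphisms of $E_i^{(a)}M$ and~$E_i^aM$. If $1\le d\le a$ then $e_d$ acts as
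zero on~$D_0$, because it is a nilpotent endomorphism of a simple module.
Therefore, $e_d$ acts on $E_i^{(a)}M$ as $c_d(M)\iota$ for a unique
$c_d(M)\in K$. This scalar is the connecting map of the snake lemma for~$e_d$,
so it depends linearly on the class of~$M$.

The next lemma should be compared with \cite[Proposition~3.4]{BSW}.

\begin{Lemma}\label{L:Injective}
The map $\KK\to K^a$ given by $M\mapsto(c_1(M),\dots,c_a(M))$ is injective.
\end{Lemma}

\begin{proof}
Suppose that $M$ represents an element of~$\KK$ and that $c_d(M)=0$ for
all~$d$. By~\eqref{E:NilHecke}, the surjection
$E_i^aM\to E_i^aD\cong D_0\boxtimes L(i^a)$ splits over
$\RR_{n-a}\otimes\NH_a$. By Frobenius reciprocity, a splitting gives an
$\RR_n$-module homomorphism
\[
 \Ind\bigl(D_0\boxtimes L(i^a)\bigr)\longrightarrow M
\]
whose composite with $M\to D$ is non-zero. By Lemma~\ref{L:MultiplicityOne}, $D$
occurs only once in the image of this homomorphism. The image therefore maps
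isomorphically onto~$D$, so $M$ splits.
\end{proof}

We now relate the scalars $c_d(M)$ to the nilpotency index of~$y$.

\begin{Lemma}\label{L:Nilpotence}
Suppose that $M$ represents an element of~$\KK$. Let $t\ge a$ be an integer such
that every homomorphism $F_iD_0\to E_i^{a-1}M$ vanishes on $y^tF_iD_0$. Then
$c_d(M)=0$ whenever $t-a<d\le a$.
\end{Lemma}

\begin{proof}
As $E_i^{(a)}M$ splits, it is isomorphic to $D_0\otimes K[\iota]$, where
$K[\iota]$ is the ring of dual numbers. In particular, the
$\HH_{n-a}$-module $E_i^aM$ is a direct sum of copies of~$D_0$. By adjunction,
our hypothesis says that $y^t$ annihilates the image of every homomorphism
$D_0\to E_i(E_i^{a-1}M)$. Hence $y_{n-a+1}^t$ annihilates~$E_i^aM$.

The ring $P_a$ is free over its subring $\Lambda_a[y_{n-a+1}]$, and
\[
 \Lambda_a[y_{n-a+1}]\cong
 \Lambda_a[u]\big/\bigl(u^a-e_1u^{a-1}+\dots+(-1)^ae_a\bigr).
\]
It follows from~\eqref{E:NilHecke} that $E_i^aM$ is a non-zero free module over
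\[
 A=K[\iota][u]\big/\bigl(u^a+\iota g(u)\bigr),
 \qquad\text{where }g(u)=\sum_{d=1}^a(-1)^dc_d(M)u^{a-d},
\]
with $u$ acting as~$y_{n-a+1}$. Therefore,
$0=u^t=-\iota u^{t-a}g(u)$ in~$A$. Since $A$ is free over~$K[\iota]$, we have
$\iota A\cong K[u]/(u^a)$. So $u^a$ divides $u^{t-a}g(u)$ in~$K[u]$. That is,
$c_d(M)=0$ whenever $t-d<a$.
\end{proof}

\subsection{The node below the last row}
By Theorem~\ref{T:Branching}(b), we can always take~$t$ in
Lemma~\ref{L:Nilpotence} to be the number of conormal $i$-nodes of~$\lambda^-$.
This is not good enough: for $\lambda=(n)$ it leads only to the bound
$x(\lambda)\le n/2$. The following observation lets us decrease~$t$ by one.

If $\sigma$ is a partition let $\hat\sigma$ be the partition obtained by
appending a part equal to~$1$.

\begin{Lemma}\label{L:ExtraRow}
Suppose that $\nu$ is a partition such that $\hat\nu$ is $2$-regular, and let
$i$ be the residue of the node $\hat\nu\setminus\nu$. Then $D^{\hat\nu}$ is a
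composition factor of~$F_iD^\nu$.
\end{Lemma}

\begin{proof}
The module $D^{\hat\nu}$ is a composition factor of~$F_iS^\nu$, and hence
of~$F_iD^\sigma$ for some composition factor $D^\sigma$ of~$S^\nu$. Every
partition obtained by adding a node to~$\sigma$ dominates~$\hat\sigma$. As
$F_iD^\sigma$ is a quotient of~$F_iS^\sigma$, it follows
from~\eqref{E:Triangular} that $\hat\nu\trianglerighteq\hat\sigma$. Passing to
conjugate partitions shows that $\nu\trianglerighteq\sigma$. On the other hand,
$\sigma\trianglerighteq\nu$ by~\eqref{E:Triangular}. So $\sigma=\nu$.
\end{proof}

We return to the partition~$\lambda$ and set $\ell=\ell(\lambda)$. The parts
of~$\lambda$ are distinct, so each of the rows $1,\dots,\ell$ has both a
removable node and an addable node, and exactly one of these has residue~$i$.
These rows therefore contribute a word~$w$ of length~$\ell$ to the $i$-signature.
The full signature is~$w$ followed by an extra~$+$ if $i\equiv\ell\pmod2$, coming
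from the node $(\ell+1,1)$, and it is~$w$ otherwise. This extra sign is never
cancelled.

After cancellation, $w$ consists of~$a$ minus signs followed by, say, $b$ plus
signs. Define
\[
 \eta=\begin{cases}
 1,&\text{if $i\equiv\ell\pmod2$ and $\lambda^-_\ell=1$},\\
 0,&\text{otherwise}.
 \end{cases}
\]

\begin{Proposition}\label{P:Kernel}
With this notation, $\dim\KK\le\min(a,b)+\eta$.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{L:Injective} and~\ref{L:Nilpotence}, it is enough to show that
the hypothesis of Lemma~\ref{L:Nilpotence} holds with $t=a+b+\eta$ for
every~$M$. Let $N$ be the number of conormal $i$-nodes of~$\lambda^-$, so that
$y^NF_iD_0=0$ by Theorem~\ref{T:Branching}(b). If $i\not\equiv\ell$ then
$N=a+b=t$. If $\eta=1$ then $N=a+b+1=t$. In both cases we are done.

Suppose then that $i\equiv\ell$ and $\eta=0$, so that $t=N-1$. The node
$(\ell,1)$ is not an $i$-node, so it belongs to~$\lambda^-$. As $\eta=0$, this
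forces $\lambda^-_\ell\ge2$. By Lemma~\ref{L:ExtraRow}, $F_iD_0$ has a
composition factor labelled by a partition with $\ell+1$ parts.

In contrast, each composition factor of $E_i^{a-1}M$ occurs in a Specht
module~$S^\nu$ with $\nu\subseteq\lambda$. By~\eqref{E:Triangular}, its label
has at most~$\ell$ parts. Hence no homomorphism $F_iD_0\to E_i^{a-1}M$ is
injective. Every such homomorphism therefore vanishes on the simple socle
of~$F_iD_0$, which is $y^{N-1}F_iD_0$ by Corollary~\ref{C:Socle}.
\end{proof}

\subsection{Summing the bounds}
For a $2$-regular partition~$\lambda$, let $n_i(\lambda)$ be the number of
non-empty rows that end in an $i$-node and let $\ell_2(\lambda)$ be the number
of parts greater than~$1$. Set
\[
 \kappa(\lambda)=\min\{n_0(\lambda),n_1(\lambda)\}.
\]
Since $n_0(\lambda)+n_1(\lambda)=\ell(\lambda)$, the next result implies
Theorem~\ref{Thm:Bound}.

\begin{Theorem}\label{T:SharperBound}
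Suppose that $\lambda$ is $2$-regular. Then
$x(\lambda)\le\ell_2(\lambda)+2\kappa(\lambda)$.
\end{Theorem}

\begin{proof}
We use induction on~$|\lambda|$, the empty partition being trivial. Let $i$ be
the residue of the node $(1,\lambda_1)$. This node is normal, so $a\ge1$ and the
results above apply.

Let $c$ be the number of pairs cancelled in~$w$. Then $w$ has $a+c$ minus signs
and $b+c$ plus signs, so $\kappa(\lambda)=c+\min(a,b)$. The rows of~$\lambda^-$
that end in an $i$-node correspond to the cancelled minus signs, so
$\kappa(\lambda^-)\le c$.

We claim that
\begin{equation}\label{E:Eta}
 \eta\le\ell_2(\lambda)-\ell_2(\lambda^-)+\min(a,b).
\end{equation}
As $\ell_2(\lambda^-)\le\ell_2(\lambda)$, we may assume that $\eta=1$. Then
$\lambda_\ell\in\{1,2\}$. If $\lambda_\ell=2$ then
$\ell_2(\lambda^-)<\ell_2(\lambda)$. If $\lambda_\ell=1$ then $(\ell,2)$ is an
addable $i$-node. In this case the last letter of~$w$ is a plus sign, which
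cannot be cancelled, so $\min(a,b)\ge1$. This proves~\eqref{E:Eta}.

Now apply \eqref{E:Step}, Proposition~\ref{P:Kernel}, induction
and~\eqref{E:Eta}:
\begin{align*}
 x(\lambda)&\le\ell_2(\lambda^-)+2c+\min(a,b)+\eta\\
 &\le\ell_2(\lambda)+2c+2\min(a,b)
 =\ell_2(\lambda)+2\kappa(\lambda).\qedhere
\end{align*}
\end{proof}

\section{Self-extensions in RoCK blocks}\label{Chap:RoCK}

This section proves Theorem~\ref{Thm:Formula}. We fix a partition~$\mu$ and set
$w=|\mu|$. If $w=0$ then $D^{\rho_m}$ is projective and there is nothing to
prove, so we assume that $w\ge1$.

\subsection{Enlarging the core}
We start by showing that $x(\rho_m+2\mu)$ does not depend on~$m$. This is an
instance of the crystal reflections used in~\cite{GKM}.

\begin{Lemma}\label{L:Reflection}
Suppose that $\ell(\mu)\le m+1$. Then $x(\rho_m+2\mu)=x(\rho_{m+1}+2\mu)$.
\end{Lemma}

\begin{proof}
Set $\lambda=\rho_m+2\mu$ and $\nu=\rho_{m+1}+2\mu$, and let $j$ be the residue
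of~$m$. The partition~$\lambda$ has no removable $j$-nodes. It has exactly $m+1$
addable $j$-nodes, one in each of the rows $1,\dots,m+1$, and adding them
gives~$\nu$. Similarly, these are all of the removable $j$-nodes of~$\nu$, and
$\nu$ has no addable $j$-nodes. By Theorem~\ref{T:Branching}(a),
$F_j^{(m+1)}D^\lambda\cong D^\nu$ and $E_j^{(m+1)}D^\nu\cong D^\lambda$. These
two functors are exact and adjoint, so
\[
 \Ext^1(D^\nu,D^\nu)\cong\Ext^1\bigl(F_j^{(m+1)}D^\lambda,D^\nu\bigr)
 \cong\Ext^1(D^\lambda,D^\lambda).\qedhere
\]
\end{proof}

Accordingly, for the rest of this section we assume that $m\ge w$. Let $B$ be
the block with core~$\rho_m$ and weight~$w$. This is a RoCK block.

\subsection{The Turner double}
Fix $N\ge w$ and let $X$ be the ring of $N\times N$ integer matrices. For a free
module~$Y$ write $\Gamma^wY=(Y^{\otimes w})^{\Sym_w}$. Let $z$ be a central
variable with $z^2=0$, and grade the ring $\Gamma^w(X\oplus Xz)$ by total degree
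in~$z$. The algebra that we need was introduced by Turner~\cite{Turner}. We use
the description of it by generators given in~\cite{EK:Doubles}.

\begin{Definition}\label{D:Double}
Let $\DD_\Z$ be the graded subring of $\Gamma^w(X\oplus Xz)$ generated
by~$\Gamma^wX$ and the elements
\[
 \tilde h=\sum_{r=1}^w1^{\otimes(r-1)}\otimes hz\otimes1^{\otimes(w-r)},
 \qquad\text{for }h\in X.
\]
The \textbf{Turner double} is the graded $K$-algebra $\DD=\DD_\Z\otimes_\Z K$.
\end{Definition}

The degree zero component of~$\DD$ is the classical Schur algebra $S=S(N,w)$.
The elements of positive degree span a nilpotent ideal. Hence the simple
$\DD$-modules are the simple $S$-modules~$L(\nu)$, where the highest
weight~$\nu$ is a partition of~$w$.

Let $j$ be the residue of~$m$ and let $i$ be the other residue. For each
composition $\alpha=(\alpha_1,\dots,\alpha_N)$ of~$w$, with zero parts allowed,
define the projective $B$-module
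\[
 Q_\alpha=F_i^{(\alpha_N)}F_j^{(\alpha_N)}\cdots
          F_i^{(\alpha_1)}F_j^{(\alpha_1)}S^{\rho_m}.
\]
These are the Gelfand--Graev modules. Evseev and Kleshchev prove that their
direct sum is a projective generator with endomorphism algebra~$\DD$, in such a
way that the projections onto the summands are the weight idempotents of~$S$.
Thus the case $e=2$ of their main theorem can be stated as follows.

\begin{Theorem}[Evseev and Kleshchev~\cite{EK}]\label{T:EK}
There is an equivalence of categories $\mathcal F$ from $B$-modules to
$\DD$-modules such that the $\alpha$-weight space of $\mathcal F(M)$ is
isomorphic to $\Hom_B(Q_\alpha,M)$, for all $\alpha$ and~$M$.
\end{Theorem}

We need to know how $\mathcal F$ matches the labels of the simple modules.

\begin{Lemma}\label{L:Labels}
Suppose that $\sigma$ is a partition of~$w$. Then
$\mathcal F(D^{\rho_m+2\sigma})\cong L(\sigma')$.
\end{Lemma}

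\begin{proof}
By adjunction, $\dim\Hom_B(Q_\alpha,S^{\rho_m+2\sigma})$ is the number of ways
of building $\rho_m+2\sigma$ from~$\rho_m$ by adding $\alpha_1$ nodes of
residue~$j$, then $\alpha_1$ nodes of residue~$i$, then $\alpha_2$ nodes of
residue~$j$, and so on. All of these nodes lie in the first~$m$ rows.

Suppose that after $2(r-1)$ steps we have reached $\rho_m+2\tau$, for a
partition~$\tau$. In each of the first~$m$ rows the addable node has
residue~$j$. So the next two steps must use the same $\alpha_r$ rows. They give
$\rho_m+2\tilde\tau$, where $\tilde\tau$ is a partition and $\tilde\tau/\tau$ is
a vertical strip of size~$\alpha_r$. Conversely, each such vertical strip
in~$\sigma$ arises exactly once. The number of ways is therefore the Kostka
number~$K_{\sigma'\alpha}$.

It follows that $\mathcal F(D^{\rho_m+2\sigma})\cong L(\nu)$ for some
$\nu\trianglelefteq\sigma'$. As $\mathcal F$ is an equivalence, the map
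$\sigma'\mapsto\nu$ is injective. An injective map from a finite poset to itself
that sends each element to a smaller or equal element is the identity.
\end{proof}

\subsection{Derivatives of polynomial functors}
Let $\PP_w$ be the category of strict polynomial functors of degree~$w$
over~$K$, and set $V=K^N$. Evaluation at~$V$ is an equivalence from~$\PP_w$ to
the category of finite dimensional $S$-modules~\cite{FS}, and we identify these
two categories.

The \textbf{derivative} of $L\in\PP_w$ is the functor $\partial L\in\PP_{w-1}$
such that $\partial L(U)$ is the component of $L(U\oplus K)$ of degree one in the
summand~$K$. Let $I$ be the identity functor. We use two standard facts; see
\cite{FS,HTY}. First, $\partial$ is both left and right adjoint to $-\otimes I$.
Secondly, the functor $\Gamma^{w-1,V}\colon U\mapsto\Gamma^{w-1}\Hom(V,U)$
represents evaluation at~$V$.

\begin{Lemma}\label{L:DegreeOne}
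As an $(S,S)$-bimodule, the degree one component of~$\DD$ is
$\DD_1\cong\Gamma^{w-1}\End(V)\otimes\End(V)$.
\end{Lemma}

\begin{proof}
Projecting onto the tensors with~$z$ in the last factor identifies the degree
one component of $\Gamma^w(X\oplus Xz)$ with the bimodule
$\Gamma^{w-1}X\otimes X$. This map sends $\tilde h$ to
$1^{\otimes(w-1)}\otimes h$. It suffices to show that these elements generate
$\Gamma^{w-1}X\otimes X$ as a left $\Gamma^wX$-module.

This can be checked after base change to an arbitrary algebraically closed
field. There, if $g$ is an invertible matrix then
$g^{\otimes w}(1^{\otimes(w-1)}\otimes g^{-1}h)=g^{\otimes(w-1)}\otimes h$.
Since the elements $g^{\otimes(w-1)}$ span the divided power, the lemma follows.
\end{proof}

\begin{Proposition}\label{P:Derivative}
Suppose that $L$ is a simple $S$-module. Then
\[
 \Ext^1_\DD(L,L)\cong\End_{\PP_{w-1}}(\partial L).
\]
\end{Proposition}

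\begin{proof}
Let $J$ be the ideal of~$\DD$ spanned by the elements of positive degree. By
Definition~\ref{D:Double}, $\DD$ is generated in degrees zero and one, so
$\DD/J^2=S\oplus\DD_1$.

Any self-extension of~$L$ is annihilated by~$J^2$. It also splits over~$S$,
because simple $\mathrm{GL}_N$-modules have no self-extensions
\cite[II.2.12]{Jantzen}. It is therefore determined by the action of~$\DD_1$,
which is an $S$-module homomorphism $\DD_1\otimes_SL\to L$ from the quotient to
the submodule. This homomorphism is an invariant of the class of the extension,
and every homomorphism occurs. Hence,
\[
 \Ext^1_\DD(L,L)\cong\Hom_S(\DD_1\otimes_SL,L)
 \cong\Hom_S\bigl(L,\Hom_S(\DD_1,L)\bigr).
\]

By Lemma~\ref{L:DegreeOne}, the left $S$-module~$\DD_1$ is the functor
$(\Gamma^{w-1,V}\otimes I)\otimes V^*$. The right action of~$S$ comes from the
contravariant dependence of this functor on the parameter~$V$. Naturally in this
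parameter,
\[
 \Hom_{\PP_w}\bigl((\Gamma^{w-1,V}\otimes I)\otimes V^*,L\bigr)
 \cong\Hom_{\PP_{w-1}}(\Gamma^{w-1,V},\partial L)\otimes V
 \cong\partial L(V)\otimes V.
\]
Thus $\Hom_S(\DD_1,L)\cong\partial L\otimes I$ as an $S$-module. Using the other
adjunction,
\[
 \Ext^1_\DD(L,L)\cong\Hom_{\PP_w}(L,\partial L\otimes I)
 \cong\End_{\PP_{w-1}}(\partial L).\qedhere
\]
\end{proof}

The module $\partial L(\nu)(K^N)$ is the \emph{first level} of the restriction
of the simple $\mathrm{GL}_{N+1}$-module $L(\nu)$ to~$\mathrm{GL}_N$. Its
endomorphism algebra is known.

\begin{Theorem}[{Kleshchev~\cite{Kleshchev:levels}, Brundan and
Kleshchev~\cite{BK:translation}}]\label{T:FirstLevel}
Suppose that $\nu$ is a partition of~$w$. Then
$\dim\End_{\PP_{w-1}}(\partial L(\nu))=\nor_p(\nu')$.
\end{Theorem}

The conjugate partition appears because, in the branching rule for~$L(\nu)$, a
removable node is cancelled by an addable node \emph{below} it. For example,
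$\partial L(p)=0$ when $p>0$, whereas $\partial L(1^p)=L(1^{p-1})$. When $p=0$,
Theorem~\ref{T:FirstLevel} is a consequence of Pieri's rule.

\begin{proof}[Proof of Theorem~\ref{Thm:Formula}]
By Lemma~\ref{L:Reflection} we may assume that $m\ge w$. Applying
Theorem~\ref{T:EK}, Lemma~\ref{L:Labels}, Proposition~\ref{P:Derivative} and
Theorem~\ref{T:FirstLevel} in turn,
\[
 x(\rho_m+2\mu)=\dim\Ext^1_\DD\bigl(L(\mu'),L(\mu')\bigr)
 =\dim\End\bigl(\partial L(\mu')\bigr)=\nor_p(\mu).\qedhere
\]
\end{proof}

\begin{Example}
Take $m=1$. If $\mu=(1,1)$ then $\rho_1+2\mu=(3,2)$. The only removable node
of~$\mu$ has residue~$-1$ and the addable node above it has residue~$1$. So
$x(3,2)=0$ when $p=2$, and $x(3,2)=1$ in every other characteristic. If $p=2$ and
$\mu=(2,1)$ then both removable nodes are normal, so the $14$-dimensional
$\Sym_7$-module $D^{(5,2)}$ has a two dimensional space of self-extensions.
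\hfill$\Diamond$
\end{Example}

\section{Symmetric and alternating groups}\label{Chap:Growth}

We now have both of the estimates needed for Theorem~\ref{Thm:Growth}. Unless
stated otherwise, $p=2$ and $n\ge2$ in this section.

\subsection{The symmetric groups}
Corollary~\ref{C:Pentagonal} deals only with special values of~$n$. Lengthening
the first row gives suitable modules in every degree.

\begin{Lemma}\label{L:AllDegrees}
Set $k=\lfloor\sqrt{2n/3}\rfloor-1$ and suppose that $k\ge2$. Then there is a
$2$-regular partition~$\lambda$ of~$n$ with $\lambda_1-\lambda_2\ge3$ and
$x(\lambda)\ge k-1$.
\end{Lemma}

\begin{proof}
The difference $|\rho_{k+1}|-|\rho_{k-1}|=2k+1$ is odd and
\[
 |\rho_{k+1}|+k(k+1)=\tfrac12(k+1)(3k+2)<\tfrac32(k+1)^2\le n.
\]
Therefore, $n=|\rho_m|+k(k+1)+2t$ for some $m\in\{k-1,k+1\}$ and some $t\ge0$.
Let $\mu=(k+t,k-1,k-2,\dots,1)$ and $\lambda=\rho_m+2\mu$. Then $\lambda$ is a
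partition of~$n$ and $\lambda_1-\lambda_2=2t+3$.

The $k-1$ removable nodes of~$\mu$ in rows $2,\dots,k$ have residue $k+1$, and
all addable nodes outside the first row have residue~$k$. So at most one of
these removable nodes is cancelled. The removable node in the first row is also
normal. Hence $x(\lambda)=\nor_2(\mu)\ge k-1$ by Theorem~\ref{Thm:Formula}.
\end{proof}

If $\lambda$ is a $2$-regular partition of~$n$ with~$\ell$ parts then
$\ell(\ell+1)/2\le n$, so $\ell<\sqrt{2n}$. Thus $s(\Sym_n)<2\sqrt{2n}$ by
Theorem~\ref{Thm:Bound}. In the other direction, Lemma~\ref{L:AllDegrees} gives
$s(\Sym_n)\ge k-1>\sqrt{2n/3}-3$ when $k\ge2$. When $k<2$, both lower bounds in
Theorem~\ref{Thm:Growth} are negative. This proves the first half of
Theorem~\ref{Thm:Growth}.

\begin{Remark}
Suppose that $p\ne2$. Set $\mu=\rho_k$ if $p=0$ and $\mu=(p-1)\rho_k$ if $p>0$.
No addable node of~$\mu$ has the same residue modulo~$p$ as a removable node, so
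$x(\rho_{k-1}+2\mu)=k$. For fixed~$p$ the size of this partition is~$O(k^2)$.
Hence Theorem~\ref{Thm:Bound} is sharp up to a factor of~$2$, and the
exponent~$\tfrac12$ in the resulting bound $2\sqrt{2n}$ is optimal, in every
characteristic.
\end{Remark}

\subsection{The alternating groups}
Suppose that $U$ is a simple $K\Alt_n$-module and choose a simple
$K\Sym_n$-module~$D$ whose restriction contains~$U$. By Clifford theory, this
restriction is either~$U$ or a sum $U\oplus U'$ of two non-isomorphic simple
modules.

\begin{Lemma}\label{L:Clifford}
Set $u=\dim\Ext^1_{K\Alt_n}(U,U)$ and $d=\dim\Ext^1_{K\Sym_n}(D,D)$. Then
$u\le2d$. Moreover, if $D$ restricts to~$U$ then $u\ge d-1$.
\end{Lemma}

\begin{proof}
If $D$ restricts to $U\oplus U'$ then $D\cong\Ind U$. Shapiro's lemma gives
$\Ext^1_{K\Sym_n}(D,D)\cong\Ext^1_{K\Alt_n}(U,U\oplus U')$, so $u\le d$.

Now suppose that $D$ restricts to~$U$. Then
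$\Ind U\cong D\otimes K[\Sym_n/\Alt_n]$ is an extension of~$D$ by itself. Since
$\Ext^1_{K\Alt_n}(U,U)\cong\Ext^1_{K\Sym_n}(\Ind U,D)$, the long exact sequence
shows that $u\le2d$. Finally, $\End_{K\Alt_n}(U)=K$, so the
inflation--restriction sequence takes the form
\[
 0\longrightarrow H^1(\Sym_n/\Alt_n,K)\longrightarrow
 \Ext^1_{K\Sym_n}(D,D)\longrightarrow\Ext^1_{K\Alt_n}(U,U).
\]
The first space is one dimensional, so $u\ge d-1$.
\end{proof}

By Lemma~\ref{L:Clifford}, $s(\Alt_n)\le2s(\Sym_n)<4\sqrt{2n}$. By Benson's
criterion \cite[Theorem~1.1]{Benson}, $D^\lambda$ remains simple on restriction
to~$\Alt_n$ whenever $\lambda_1-\lambda_2\ge3$. Therefore, when $k\ge2$,
Lemmas~\ref{L:AllDegrees} and~\ref{L:Clifford} give
$s(\Alt_n)\ge k-2>\sqrt{2n/3}-4$. This completes the proof of
Theorem~\ref{Thm:Growth}.

\end{document}
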